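\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,enumitem,array}
\usepackage[hidelinks]{hyperref}
\setlist[itemize]{leftmargin=*,itemsep=2pt,topsep=4pt}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cert}{\operatorname{cert}}
\newcommand{\Max}{\operatorname{MaxSupp}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pNP}{\mathrm{para}\text{-}\mathrm{NP}/\mathrm{poly}}

\title{\bfseries Tight Bounds for Choosing\\ Parity Projections in 2CNF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
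\maketitle

\begin{abstract}
A cube of a Boolean function is a set of variables over which the
function is summed modulo two. Sheshadri and Smirnov (2026) showed that
in a 2CNF of length $\ell$, a cube of size at most $k$ with constant sum
1 can be found in $2^{O(k^2)}\poly(\ell)$ time, while the smallest cube
with constant sum 0 is coW[1]-hard to approximate. We sharpen both
statements and give matching bounds.

A 2CNF has at most $2^k$ sum-1 cubes of size at most $k$, and this is
attained. We list them in $4^k\poly(\ell)$ time deterministically. Using
the recent subexponential counting algorithms, we also list them in
randomized $(2+\eps)^k\poly(\ell)$ time. Deciding whether one exists in
$2^{o(k)}\poly(\ell)$ time would imply $\mathrm{FPT}=\mathrm{W}[1]$, and a
polynomial kernel would imply
$\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$. The sum-0 problem is
complete for the class A[2], and it stays A[2]-hard to approximate within
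any computable function of $k$, even on positive 2CNF.
\end{abstract}

\section{Introduction}

For a Boolean function $f$ and a set $S$ of its variables, the derivative
\[
 (D_Sf)(y)=\bigoplus_{z\in\{0,1\}^S}f(z,y)
\]
tells whether an assignment $y$ to the other variables has an odd number
of satisfying completions. A nonempty set $S$ is a \emph{certificate} if
$D_Sf\equiv1$, and a \emph{zero cube} if $D_Sf\equiv0$. The least sizes of
such sets are denoted by $\cert(f)$ and $\zeta(f)$, with the value
$+\infty$ if there is none. Small sets with simple derivatives are the
basis of the cube attacks of Dinur and Shamir~\cite{ds}.
Smirnov~\cite{smirnov} introduced the bounded constant derivative problem
(BCD), which asks whether $\cert(f)\le k$.

Sheshadri and Smirnov~\cite[Theorem~1.1]{ss} found that certificates and
zero cubes behave differently on 2CNF formulas. For certificates they
gave an algorithm whose dependence on $k$ is $2^{O(k^2)}$, and a kernel of
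$2^{O(k)}$ bits. For zero cubes they proved that it is coW[1]-hard to tell
$\zeta\le k$ from $\zeta>g(k)$, for every computable $g$. We know of no
later improvement. Their theorem leaves open the right dependence on $k$,
the right kernel size, and the class for which the zero-cube problem is
complete. This paper addresses all three.

Our bound on the number of certificates is an encoding argument, in the
tradition of the satisfiability coding lemma of Paturi, Pudl\'ak and
Zane~\cite{ppz}. Our lower bounds for certificates combine the binary
identifiers of Dom, Lokshtanov and Saurabh~\cite{dls} with Faben's parity
triangle~\cite{faben} and a switch variable like the one that \cite{ss}
uses for Horn formulas. The kernel bounds then follow from the covering
argument of Fortnow and Santhanam~\cite{fs}.

For zero cubes, the closest work besides~\cite{ss} is that of de Haan,
Kanj and Szeider~\cite{hks}, who proved that finding a small unsatisfiable
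subset of a constraint satisfaction instance is A[2]-complete. We need a
variant with an arbitrary gap. Umans~\cite{umans} used dispersers to create
gaps at the second level of the polynomial hierarchy. Here the size of a
solution must not depend on the gap at all, so we use expanders of
constant degree, composed as in the hash functions of Siegel~\cite{siegel}
and of Christiani, Pagh and Thorup~\cite{cpt}. The final translation into a
formula uses the selectors and odd cliques of~\cite{ss}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.25\textwidth}>{\raggedright\arraybackslash}p{0.15\textwidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
On 2CNF, size at most $k$ & In \cite{ss} & New upper bound & New lower bound\\
\midrule
number of certificates & not treated & $2^k$ & $2^k$\\
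listing all certificates & not treated & $4^k$; randomized $(2+\eps)^k$ & $2^k$\\
finding a certificate & $2^{O(k^2)}$ & the same & no $2^{o(k)}$\\
kernel size in bits & $2^{O(k)}$ & $O(2^{\eps k})$ & no $\poly(k)$; no $2^{o(k)}$\\
zero cubes, any gap $g(k)$ & coW[1]-hard & in A[2] & A[2]-hard\\
\bottomrule
\end{tabularx}
\caption{Old and new bounds. Times omit a factor $\poly(\ell)$, and
$\eps>0$ is any constant. The lower bounds in the third and fourth rows
use the hypotheses of Theorem~\ref{thm:main}(b).}
\label{tab:results}
\end{table}

\paragraph{Notation.}
The input has variable set $V$, with $N=|V|$, and length $\ell$. A 2CNF is
\emph{signed} if its literals are unrestricted, \emph{positive} if no
literal is negated, and \emph{unit-free} if each clause has two distinct
variables. A variable is \emph{essential} if the function depends on it.
The class A[2] is the second level of the A-hierarchy, and it contains
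both W[2] and coW[1]~\cite{fg}. We write $\mathrm{coW}[1]\subseteq\pNP$ for
the statement that the NO instances of Multicolored Clique with $n$
vertices and $r$ colors are recognized by nondeterministic circuits of
size $f(r)n^{O(1)}$, for some function $f$. This is the parameterized
analogue of $\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$.

\paragraph{Our contributions.}
The following theorem strengthens each part of
\cite[Theorem~1.1]{ss}; see Table~\ref{tab:results}.

\begin{theorem}\label{thm:main}
Fix $\eps>0$.
\begin{enumerate}[label=(\alph*)]
\item The certificates $S$ of a signed $2$CNF satisfy
$\sum_S2^{-|S|}\le1$. Hence at most $2^k$ of them have size at most $k$,
and this bound is attained. They can be listed in deterministic
$4^k\poly(\ell)$ time, and in randomized $(2+\eps)^k\poly(\ell)$ time. BCD
on signed $2$CNF has a kernel of $O(2^{\eps k})$ bits.
\item BCD on positive unit-free $2$CNF has no $2^{o(k)}\poly(\ell)$
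algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$. It has no polynomial kernel
unless $\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$, and no kernel of
$2^{o(k)}$ bits unless $\mathrm{coW}[1]\subseteq\pNP$.
\item Deciding $\zeta(F)\le k$ on signed $2$CNF is
$\mathrm{A}[2]$-complete. For every computable $g(k)\ge k$, it is
$\mathrm{A}[2]$-hard to distinguish $\zeta(F)\le k$ from $\zeta(F)>g(k)$.
This holds for satisfiable positive unit-free $2$CNF with all variables
essential and a zero cube supplied.
\end{enumerate}
\end{theorem}

The randomized algorithm uses the recent subexponential algorithms for
counting the solutions of bounded-width CNF formulas, in the form proved
by Gaspers~\cite{gaspers}. Nothing else depends on them. The base $2$ is
optimal for listing because of the size of the output. We do not reach it
deterministically, and for finding a single certificate we determine the
exponent only up to a constant factor.

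Part (c) weakens the assumption needed for inapproximability from
$\mathrm{FPT}\ne\mathrm W[1]$ to $\mathrm{FPT}\ne\mathrm A[2]$. It also
shows that, up to FPT reductions, every gap version is as hard as the exact
problem.

Section~\ref{sec:overview} outlines the proofs, and
Sections~\ref{sec:list}, \ref{sec:lower} and~\ref{sec:zero} treat parts
(a), (b) and (c). Three deferred proofs appear in the appendix.

\section{Proof summaries}\label{sec:overview}

\subsection{Two basic facts}
Write a Boolean function as a multilinear polynomial over $\F_2$. The
variable sets of its monomials are its \emph{supports}, and $\Max(f)$ is
the family of maximal supports. We put $D_\varnothing f=f$.

\begin{lemma}[{\cite{smirnov}, see \cite[Lemma~2.1]{ss}}]\label{lem:anf}
$D_Sf$ is the sum of the monomials $\prod_{i\in A\setminus S}x_i$ over the
supports $A\supseteq S$. Thus $S$ is a support exactly when $(D_Sf)(0)=1$,
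and $S\in\Max(f)$ exactly when $D_Sf\equiv1$.
\end{lemma}

The certificates are therefore the nonempty members of $\Max(f)$, and
every superset of a zero cube is a zero cube.

We identify an assignment with the set of literals it makes true. Two
literals, possibly equal, are \emph{compatible} in a formula if some
solution contains both. A set of literals is \emph{pairwise compatible} if
all of its pairs are, including the pairs of equal literals. The next fact
is standard.

\begin{lemma}\label{lem:helly}
In a satisfiable $2$CNF, every pairwise compatible set of literals is
contained in a solution.
\end{lemma}
\begin{proof}
The set is a partial assignment. Eliminating the other variables by
resolution leaves a satisfiable 2CNF. If the assignment did not extend, it
would falsify a clause of that formula, and this clause would exhibit an
incompatible pair.
\end{proof}

\subsection{Equalities}
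The formula $\bigwedge_{i=1}^k(x_i=y_i)$ is the polynomial
$\prod_i(1+x_i+y_i)$. Its certificates take one variable from each pair, so
it has $2^k$ certificates of size $k$. This is the extremal example in
Theorem~\ref{thm:main}(a).

Equalities can be removed at the outset. Call a satisfiable 2CNF
\emph{reduced} if, on its set of solutions, no variable is constant and no
two variables are always equal or always opposite.

\begin{lemma}\label{lem:reduce}
From a satisfiable $2$CNF $F$ one can compute in polynomial time a reduced
$2$CNF $F'$ and an integer $r\ge0$ with the following property. Each
$S'\in\Max(F')$ gives at most $2^r$ sets of size $|S'|+r$, which can be
listed in $2^r\poly(\ell)$ time, and these sets together form $\Max(F)$.
\end{lemma}
\begin{proof}
Use 2SAT to find the constant variables, and to partition the others into
classes of variables that are always equal or opposite. Substitute the
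constants, and express each class through one representative. This gives
$F'$, whose solutions correspond bijectively to those of $F$. Let $r$ be
the number of variables removed.

If $V\setminus J\in\Max(F)$, every assignment to $J$ has a completion. So
$J$ has no constant variable and at most one variable of each class. For
such a set $J$, assigning $J$ amounts to assigning the representatives of
the classes it meets, with the same number of completions. Hence the
members of $\Max(F)$ are obtained by taking $S'\in\Max(F')$ and deleting
from $V$ one variable of each class whose representative is not in $S'$.
They have size $|S'|+r$. A class of size $s$ offers $s\le2^{s-1}$ choices,
so there are at most $2^r$ choices in all.
\end{proof}

\subsection{The approach}
Let $S$ be a certificate of a reduced formula. An outside assignment forces
some variables of $S$ and leaves the others free. Since the number of
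completions is odd, each free variable is constrained by another free
variable. We can then assign the free variables so that every one of them
lies in a \emph{violated} constraint. The resulting full assignment reveals
$S$. Thus $S$ owns $2^{N-|S|}$ of the $2^N$ assignments, which bounds the
number of certificates. The same observation guides a branching algorithm
and a sampler.

For zero cubes, we let the cube choose a set of variables in a binary
constraint system, and let the outside assignment give them values. The
derivative vanishes when the chosen variables cannot be satisfied together.
To encode a statement $\exists x\,\forall y$, we make a set of $k$ variables
describe $x$ and make their values describe a counterexample $y$.

The gap creates a storage problem. A set of $L$ variables may describe far
more than $L$ candidates $x$, and each needs a counterexample. In an FPT
reduction, however, a value can hold only a constant number of vertices. We
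therefore encode $x$ through an expander. Then every candidate described by
a small set has private variables in which to store its counterexample.

\subsection{Conventions}
Randomized algorithms succeed with probability at least $2/3$. As usual
in parameterized complexity, $o(k)$ means at most $k/\iota(k)$ for large
$k$, where $\iota$ is computable, nondecreasing and unbounded. The letter
$f$ in a running time denotes a computable function.

A[2] consists of the problems that FPT-reduce to deciding a first-order
sentence with prefix $\exists^*\forall^*$ in a finite relational structure,
with the length of the sentence as parameter. Say that a vertex
\emph{dominates} itself and its neighbors. Clique Dominating Set asks,
given a graph $\Gamma$ and integers $p,q$, for $p$ vertices such that every
$q$-clique has a vertex dominated by one of them. With parameter $p+q$ it
is A[2]-complete~\cite[Theorem~8.20]{fg}.

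\section{Listing the small certificates of a signed 2CNF}\label{sec:list}
This section proves Theorem~\ref{thm:main}(a), apart from the randomized
bound, which is Theorem~\ref{thm:random}.

\begin{theorem}\label{thm:list}
Every signed $2$CNF $F$ satisfies $\sum_{S\in\Max(F)}2^{-|S|}\le1$. The
members of $\Max(F)$ of size at most $k$ can be listed in
$4^k\poly(\ell)$ time.
\end{theorem}

An unsatisfiable formula has no supports. By Lemma~\ref{lem:reduce}, both
claims pass from $F'$, with threshold $k-r$, to $F$. We therefore assume
that $F$ is reduced.

\paragraph{The order on literals.}
For literals $\alpha,\beta$ of distinct variables, write $\alpha<\beta$ if
every solution containing $\alpha$ contains $\beta$. This relation is
computable in polynomial time. It is a strict partial order: a chain
$\alpha<\beta<\alpha$ would make two variables equal or opposite, and a
chain $\alpha<\beta<\neg\alpha$ would make one constant. Also,
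$\alpha<\beta$ is equivalent to $\neg\beta<\neg\alpha$. An assignment
\emph{violates} $\alpha<\beta$ if it contains $\alpha$ and $\neg\beta$. The
solutions of $F$ are the assignments that violate no relation.

Let $G$ be the graph on $V$ in which two variables are adjacent if they
have comparable literals. If $u$ and $v$ are adjacent, then some literal of
$v$ lies below a literal of $u$. We say that this value of $v$
\emph{forces} $u$.

For a set $y$ of literals, let $y^+$ be its upward closure, and let
$Z_y=V\setminus\var(y^+)$ be the set of variables it leaves free. For
$Z\subseteq V$, let $\mu(Z)$ count the assignments to $Z$ that violate no
relation within $Z$, so that $\mu(\varnothing)=1$.

\begin{lemma}\label{lem:fiber}
Let $y$ be an assignment to an independent set of $G$. Then $y^+$ is an
assignment to $V\setminus Z_y$, and an extension of $y^+$ can violate only
relations within $Z_y$. Hence exactly $\mu(Z_y)$ solutions contain $y$.
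\end{lemma}
\begin{proof}
If $\gamma\le\beta$ and $\gamma'\le\neg\beta$ with $\gamma,\gamma'\in y$,
then $\gamma\le\neg\gamma'$. This is impossible for an assignment to an
independent set, so $y^+$ is consistent. Now consider a relation
$\alpha<\beta$. If $\alpha\in y^+$ then $\beta\in y^+$, and if
$\neg\beta\in y^+$ then $\neg\alpha\in y^+$. So a violated relation has
both variables in $Z_y$. Finally, every solution containing $y$ contains
$y^+$.
\end{proof}

Call $S$ \emph{admissible} if it is a vertex cover of $G$ and, for every
assignment $y$ to $V\setminus S$, the graph $G[Z_y]$ has no isolated
vertex. Every $S\in\Max(F)$ is admissible. Indeed, an uncovered edge gives
an outside assignment without completions, and an isolated vertex makes
$\mu(Z_y)$ even.

\paragraph{Reading a certificate from an assignment.}
For an arbitrary assignment $x$ to $V$, let $Z(x)$ be the set of variables
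that occur in violated relations, and define
\[
 \sigma(x)=Z(x)\cup
 \{\var(\beta):\ \alpha<\beta\text{ for some }\alpha\in x
   \text{ with }\var(\alpha)\notin Z(x)\}.
\]

\begin{lemma}\label{lem:decode}
If $S$ is admissible and $y$ is an assignment to $V\setminus S$, then some
assignment $x\supseteq y^+$ has $\sigma(x)=S$.
\end{lemma}
\begin{proof}
Restrict the order to the literals on $Z_y$. Each $u\in Z_y$ has a neighbor
in $Z_y$, so it has a literal $\alpha_u$ that is not maximal in the
restricted order. Put $x=y^+\cup\{\alpha_u:u\in Z_y\}$.

Given $u\in Z_y$, take a maximal literal $\beta>\alpha_u$ of the restricted
order. No maximal literal was chosen, so $\neg\beta\in x$, and $x$ violates
$\alpha_u<\beta$. Together with Lemma~\ref{lem:fiber}, this gives
$Z(x)=Z_y$.

The literals of $x$ outside $Z(x)$ are therefore those of $y^+$. By
transitivity, a literal is strictly above a member of $y^+$ exactly when it
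is strictly above a member of $y$. As $V\setminus S$ is independent, these
literals form $y^+\setminus y$. Their variables are $S\setminus Z_y$.
\end{proof}

\begin{corollary}\label{cor:kraft}
The admissible sets $S$ satisfy $\sum_S2^{-|S|}\le1$.
\end{corollary}
\begin{proof}
Different assignments $y$ give different assignments $x$, so
$|\sigma^{-1}(S)|\ge2^{N-|S|}$. The preimages of different sets are
disjoint.
\end{proof}

\paragraph{Generating candidates.}
Corollary~\ref{cor:kraft} does not yet tell us how to find the admissible
sets deterministically. We first generate a somewhat larger family.

\begin{lemma}\label{lem:branch}
In $2.62^k\poly(\ell)$ time one can list $O(2.62^k)$ sets that include
every admissible set of size at most $k$.
\end{lemma}
\begin{proof}
We describe a procedure that identifies an admissible set $S$ by asking
whether certain variables belong to it. At first all variables are
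undecided. All choices follow a fixed order.
\begin{enumerate}
\item While some edge $uv$ has two undecided ends, ask about $v$. If
$v\in S$, declare $v$ inside and \emph{open}. Otherwise declare $v$ outside,
give it a value that forces $u$, and declare $u$ inside and \emph{closed}.
\item While some open variable $u$ has an undecided neighbor $v$, ask about
$v$. If $v\in S$, declare $v$ inside, without opening it. Otherwise declare
$v$ outside, give it a value that forces $u$, and close $u$.
\end{enumerate}
Output the inside variables and all neighbors of the outside variables.

Since $S$ is a vertex cover, all declarations are correct and the output is
contained in $S$. Suppose that some $w\in S$ is not output. Then $w$ is
undecided, so all of its neighbors were decided in the first phase. None
was declared outside, and none is still open, so all are inside and closed.
Extend the chosen values to an assignment $y$ to $V\setminus S$. As $w$ has
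no neighbor outside $S$, it lies in $Z_y$. All of its neighbors are forced,
so it is isolated in $G[Z_y]$. This contradicts admissibility, and the
output is $S$.

Now explore both answers to every question, and abandon a branch when it
has $k+1$ inside variables. To count the leaves, let $\rho=(3-\sqrt5)/2$,
so that $(1-\rho)^2=\rho$. Answer at random, saying yes with probability
$1-\rho$ in the first phase and with probability $\rho$ in the second. A no
in the first phase, or a yes in the second, has probability $\rho$ and adds
one inside variable. A yes in the first phase also adds one. Together with
the later no that closes this variable, if there is one, it contributes a
factor of at least $(1-\rho)^2=\rho$. Each leaf thus has probability at
least $\rho^{k+1}$. The claim follows from $1/\rho<2.62$.
\end{proof}

\paragraph{Testing candidates.}
Admissibility is cheaper to test than the certificate condition, and we use
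it as a filter.

\begin{lemma}\label{lem:test}
Let $S$ be a vertex cover of $G$ of size $s$. One can decide whether $S$ is
admissible in $2^{s/2}\poly(\ell)$ time, and whether $D_SF\equiv1$ in
$2^s\poly(\ell)$ time.
\end{lemma}
\begin{proof}
Fix $u\in S$. It is isolated in $G[Z_y]$ exactly when $y$ does not force
$u$ but forces all neighbors of $u$ in $S$. The first requirement fixes
some outside variables, and we substitute their values. The second is a
CNF with one clause for each such neighbor.

It remains to recall how a CNF with at most $s$ clauses is solved in
$2^{s/2}\poly(\ell)$ time. Discard tautologies. If a variable of the
formula has a literal that occurs at most once, eliminate the variable by
resolution, which does not increase the number of clauses. Otherwise branch
on any variable. Each of its values removes at least two clauses.

For the second test, tabulate $\mu(Z)$ for all $Z\subseteq S$. The proof of
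Lemma~\ref{lem:fiber} applies to the order restricted to $Z$, and for any
$v\in Z$ it gives
\[
 \mu(Z)=\mu\bigl(Z\setminus\var(\{v\}^+)\bigr)
       +\mu\bigl(Z\setminus\var(\{\neg v\}^+)\bigr).
\]
Next compute the family of all sets $Z_y$. Start with $\{S\}$. For each
$v\notin S$ in turn, replace every member $Z$ by the two sets
$Z\setminus\var(\{v\}^+)$ and $Z\setminus\var(\{\neg v\}^+)$, and remove
duplicates. The family never has more than $2^s$ members. By
Lemma~\ref{lem:fiber}, $D_SF\equiv1$ exactly when $\mu$ is odd on the whole
final family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
The inequality follows from Corollary~\ref{cor:kraft}. For the algorithm,
take the list of Lemma~\ref{lem:branch}, remove duplicates, and keep the
vertex covers of size at most $k$. Test each for admissibility. This fits
the time bound because $2.62\sqrt2<4$. By Corollary~\ref{cor:kraft}, at
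most $2^k$ sets survive. Each of them is checked in $2^k\poly(\ell)$ time.
\end{proof}

The kernel follows by the usual argument. If $\ell\le2^{\eps k}$, keep the
instance. Otherwise $4^k<\ell^{2/\eps}$, so we can solve it in polynomial
time and output a fixed equivalent instance.

\section{Subexponential time and small kernels are unlikely}\label{sec:lower}
All three claims of Theorem~\ref{thm:main}(b) come from one reduction. Its
threshold grows only logarithmically with the number of vertices.

\begin{theorem}\label{thm:clique}
Let $\Gamma$ be a graph with $r\ge2$ color classes, each of size at most
$2^b$, where $b\ge1$. Put $k=3rb+\binom r2+1$. In time polynomial in
$|\Gamma|$ and $k$ one can construct a positive unit-free $2$CNF $F$ such
that $\cert(F)\le k$ exactly when $\Gamma$ has no multicolored clique.
\end{theorem}
\begin{proof}
Name the vertices of each class by distinct $b$-bit strings. We describe
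$F$ as a graph whose edges are its clauses. The set $S$ consists of the
following $k$ variables:
\begin{itemize}
\item a triangle $a_{ij}^0,a_{ij}^1,t_{ij}$ for each $i\in[r]$ and $j\in[b]$;
\item a variable $c_{ii'}$ for each pair $i<i'$ of classes;
\item a switch $s$, adjacent to all other variables of $S$.
\end{itemize}
For each edge $uv$ of $\Gamma$, with $u$ in class $i$ and $v$ in class
$i'>i$, add a block of $k+1$ variables. Join each of them to $c_{ii'}$, and
to $a_{ij}^{u_j}$ and $a_{i'j}^{v_j}$ for all $j$. Add one extra block of
$k+1$ variables, each joined to $a_{11}^0$ and $a_{11}^1$.

Fix an assignment $y$ to the blocks. Call a block \emph{active} if one of
its variables is $0$. An active block forces its neighbors to $1$. With
$s=0$ there is exactly one completion. With $s=1$ the number of completions
is a product. A triangle contributes $4$, $3$ or $2$ when zero, one or two
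of its variables are forced, and $c_{ii'}$ contributes $1$ if it is forced
and $2$ otherwise. Hence $(D_SF)(y)=0$ exactly when every $c_{ii'}$ is
forced and every triangle has exactly one forced variable.

In that case the extra block is inactive, each pair of classes has an
active edge, and all active edges meeting a class meet it in the same
vertex. So the active edges form a multicolored clique. Conversely,
activating just the edges of such a clique gives $(D_SF)(y)=0$. Thus $S$ is
a certificate exactly when there is no multicolored clique.

No other set of size at most $k$ is a certificate. The formula depends on a
block only through the product of its variables, so a support of size at
most $k$ avoids all blocks and lies in $S$. The extra block ensures that
$(D_SF)(0)=1$. By Lemma~\ref{lem:anf}, $S$ is a support, so none of its
proper subsets is a maximal support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
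Consider an instance of Multicolored Clique with $n\ge r\ge2$ vertices, and
put $b=\lceil\log_2n\rceil$. This problem is NP-complete and W[1]-complete.
If $b$ is below a computable bound in $r$, exhaustive search is an FPT
algorithm. Otherwise we may assume $b\ge r$ and $\iota(b)\ge4r$, and then
$b\le k\le4rb$. An algorithm for BCD with running time
$2^{k/\iota(k)}\poly(\ell)$ then takes $2^b\poly(n)=\poly(n)$ time. This
proves the first claim.

For the kernels we follow Fortnow and Santhanam~\cite{fs}. Suppose that
there is a kernel of $\kappa(k)$ bits. Encode the instances with given $n$
and $r$ by $\lambda=\poly(n)$ bits, and let $U$ be the set of NO instances.
Given $t=2^a$ instances, take their disjoint union class by class, apply
Theorem~\ref{thm:clique}, and apply the kernel. The threshold is
$k=3r(a+b)+\binom r2+1$. The output determines whether all $t$ instances
lie in $U$.

Assume that $\kappa(k)<t$, so that there are fewer than $2^t$ outputs. For
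any nonempty $U'\subseteq U$, some output is shared by at least
$(|U'|/2)^t$ tuples over $U'$. At least half of the members of $U'$ occur
in these tuples. Starting from $U'=U$, record that output, delete those
members, and repeat. At most $\lambda+1$ outputs are recorded. An instance
lies in $U$ exactly when it occurs in a tuple with a recorded output.
Guessing the tuple gives a nondeterministic circuit for $U$ of size
$\poly(t,n)$.

If $\kappa$ is a polynomial, some $t=\poly(n)$ satisfies $\kappa(k)<t$, and
we obtain $\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$. If
$\kappa(k)=2^{o(k)}$, take $a=b$. Then $k\le7rb$ and $\kappa(k)<2^b\le2n$
once $b$ is large in terms of $r$. Smaller instances are handled by a
table, and we obtain $\mathrm{coW}[1]\subseteq\pNP$.
\end{proof}

\section{Small zero cubes are A[2]-hard, even approximately}\label{sec:zero}
We turn to Theorem~\ref{thm:main}(c). Membership in A[2] is
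Theorem~\ref{thm:member}, and this section proves hardness.

\begin{theorem}\label{thm:gap}
For every computable $g(k)\ge k$, there is an FPT reduction from Clique
Dominating Set to pairs $(F,k)$ such that YES instances give
$\zeta(F)\le k$ and NO instances give $\zeta(F)>g(k)$. The formula $F$ is a
satisfiable positive unit-free $2$CNF with all variables essential, and the
reduction also outputs a zero cube of $F$.
\end{theorem}

Let the instance be $(\Gamma,p,q)$, with $n$ vertices. We may assume
$1\le p\le n$, $q\ge1$ and $p+q\ge3$, as the other cases can be decided in
polynomial time. Put
\[
 k=q(1+3+\dots+3^{p-1})\ge2,
\]
let $L$ be the least odd integer above $g(k)$, and put $M=L^p$.

\paragraph{Giving each candidate private space.}
We start from a bipartite graph of left degree three in which small sets
satisfy Hall's condition. It is constructed in Appendix~\ref{app:maps}.

\begin{lemma}\label{lem:maps}
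In $f(M)n^{O(1)}$ time one can compute a finite field $\K$ with
$n\le|\K|\le f(M)n$, and tables of maps $h_1,h_2,h_3:\K^2\to\K$, with the
following property. For every $P\subseteq\K^2$ with $|P|\le M$, there are
indices $j(z)\in\{1,2,3\}$ such that the pairs $(j(z),h_{j(z)}(z))$, for
$z\in P$, are distinct.
\end{lemma}

For $x\in\K^p$ and words over $\{1,2,3\}$ of length less than $p$, define
\[
 a_\varnothing(x)=0,\qquad a_{wj}(x)=h_j\bigl(a_w(x),x_{|w|+1}\bigr).
\]
The element $a_w(x)$ depends only on the first $|w|$ entries of $x$.

\begin{lemma}\label{lem:private}
For every $X\subseteq\K^p$ with $|X|\le M$, there are words $w(x)$ of
length $p-1$ such that the triples $(w(x),a_{w(x)}(x),x_p)$, for $x\in X$,
are distinct.
\end{lemma}
\begin{proof}
By induction on $i$, we give each prefix $(x_1,\dots,x_i)$ of a member of
$X$ a word $w$ of length $i-1$, so that different prefixes have different
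triples $(w,a_w,x_i)$. For $i=1$ use the empty word.

For the step, consider the prefixes of length $i$ that received the same
word $w$. Their points $(a_w,x_i)$ are distinct, and there are at most $M$
of them. Lemma~\ref{lem:maps} gives each an index $j$. Do this for every
$w$. Then the pairs $(wj,a_{wj})$ distinguish all prefixes of length $i$.
Give the word $wj$ to every extension of the prefix by one entry. The
triples $(wj,a_{wj},x_{i+1})$ distinguish these extensions.
\end{proof}

\paragraph{Records and their refutations.}
A \emph{position} is a pair $(w,m)$, where $w$ is a word of length less
than $p$ and $m\in[q]$. There are $k$ positions. A \emph{cell} is a tuple
$(w,m,a,b)$ consisting of a position and two elements of $\K$, with $a=0$
if $w$ is empty. The \emph{record} of $x\in\K^p$ is the set
\[
 R_x=\{(w,m,a_w(x),x_{|w|+1}):\ (w,m)\text{ a position}\}.
\]
Records can be recognized from pairs of cells. Say that the ordered pair
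$(w,m,a,b)$, $(w',m',a',b')$ \emph{agrees} if
\[
 |w|=|w'|\ \Longrightarrow\ b=b',
 \qquad\text{and}\qquad
 w'=wj\ \Longrightarrow\ a'=h_j(a,b).
\]
A set with one cell in each position is a record exactly when all of its
ordered pairs agree. Indeed, the first condition defines $x$, and the
second gives the entries $a_w(x)$ by induction on $|w|$.

Fix a surjection $\nu:\K\to V(\Gamma)$. A \emph{labeling} of a set $A$ of
cells assigns a vertex of $\Gamma$ to each cell. It \emph{refutes} a record
$R_x\subseteq A$ if, for some word $w$ of length $p-1$, the cells of $R_x$
in positions $(w,1),\dots,(w,q)$ are labeled by a $q$-clique none of whose
vertices is dominated by any of $\nu(x_1),\dots,\nu(x_p)$. The labeling is
\emph{good} if it refutes every record contained in $A$.

\begin{lemma}\label{lem:label}
In a YES instance, some record has no good labeling. In a NO instance,
every set of at most $L$ cells has one.
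\end{lemma}
\begin{proof}
In a YES instance, choose $x$ so that $\nu(x_1),\dots,\nu(x_p)$ is a
solution. Then $R_x$ cannot be refuted.

In a NO instance, let $|A|\le L$ and $X=\{x:R_x\subseteq A\}$. Each entry
of each $x\in X$ is the last entry of a cell of $A$, so $|X|\le L^p=M$.
Take the words $w(x)$ of Lemma~\ref{lem:private}. For each $x\in X$, some
$q$-clique has no vertex dominated by any $\nu(x_i)$. Write its vertices on
the cells
\[
 (w(x),m,a_{w(x)}(x),x_p),\qquad m\in[q].
\]
Different members of $X$ use disjoint sets of cells. Label the remaining
cells arbitrarily.
\end{proof}

\paragraph{Checking a labeling by binary constraints.}
Goodness is a condition on a whole labeling. To check it two cells at a
time, we let every cell carry a copy of the same finite description of the
labeling.

The \emph{type} of an ordered pair of labeled cells $(u,v),(u',v')$
consists of the positions of $u$ and $u'$ and three bits. The bits state
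whether $(u,u')$ agrees, whether $vv'$ is an edge of $\Gamma$, and whether
$v'$ is dominated by $\nu(b)$, where $b$ is the last entry of $u$. There
are at most $8k^2$ types.

Whether a labeling is good can be read from the matrix of the types of all
its pairs, including the diagonal. The positions on the diagonal and the
first bit identify the records, and the other two bits identify the
refutations within each record. This test depends only on $p$ and $q$, and
it makes sense for any square matrix of types. Call a matrix \emph{good} if
it passes. A record is refuted by its own cells, so every principal
submatrix of a good matrix is good.

A \emph{value} of a cell $u$ is a triple $(T,i,v)$ in which $T$ is a good
matrix of order at most $L$, $i$ is an index of $T$, $v$ is a vertex, and
$T_{ii}$ is the type of $(u,v),(u,v)$. Values $(T,i,v)$ and $(T',i',v')$ of
distinct cells $u,u'$ \emph{fit} if $T=T'$, $i\ne i'$, and the entries
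$T_{ii'}$ and $T_{i'i}$ are the types of $(u,v),(u',v')$ and of
$(u',v'),(u,v)$. A set of cells is \emph{satisfiable} if its members can be
given values that fit pairwise.

\begin{lemma}\label{lem:csp}
A nonempty set $A$ of at most $L$ cells is satisfiable exactly when it has
a good labeling.
\end{lemma}
\begin{proof}
Given a good labeling, number the cells and let $T$ be the matrix of types.
Give the $i$th cell the value consisting of $T$, $i$ and its label.
Conversely, values that fit pairwise share one good matrix $T$ and use
distinct indices. Their vertices form a labeling whose matrix of types is a
principal submatrix of $T$. This labeling is therefore good.
\end{proof}

Since $k\ge2$, a single cell contains no record, so every cell has at least
one value. There are at most $k|\K|^2$ cells, and each has at most
$L^2(8k^2)^{L^2}n$ values. The whole system can be written down in
$f(p+q)n^{O(1)}$ time.

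\paragraph{The formula.}
We finish with the weighting construction of Sheshadri and Smirnov.

\begin{lemma}[{\cite[Lemma~4.2]{ss}}]\label{lem:block}
Let $Q$ be a positive unit-free $2$CNF, viewed as a graph. Form $F$ by
replacing each variable by a clique of odd size, called its block, and each
edge by a complete bipartite graph. A set $I$ is a zero cube of $F$ exactly
when the variables whose blocks are contained in $I$ form a zero cube of
$Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Introduce a selector $s_u$ for each cell $u$, a variable $y_{u,\theta}$ for
each of its values $\theta$, and one unused variable $d$. Let
\[
 Q=\bigwedge_{u,\theta}(s_u\vee y_{u,\theta})\ \wedge
 \bigwedge_{\substack{u\ne u'\\ \theta,\theta'\text{ do not fit}}}
   (y_{u,\theta}\vee y_{u',\theta'}).
\]
Read $y_{u,\theta}=0$ as choosing the value $\theta$ for $u$. The second
group of clauses makes the chosen values of distinct cells fit. Summing the
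clauses of $s_u$ over $s_u$ gives $1$ if some value of $u$ is chosen, and
$0$ otherwise. Selectors that are not summed may be set to $1$. Hence the
selectors of a nonempty set $A$ of cells form a zero cube of $Q$ exactly
when $A$ is unsatisfiable.

Form $F$ by Lemma~\ref{lem:block}, with blocks of size $1$ for the
selectors and of size $L$ for all other variables. The block of $d$ is a
zero cube, and we output it.

In a YES instance, Lemmas~\ref{lem:label} and~\ref{lem:csp} give an
unsatisfiable record. Its selectors show that $\zeta(F)\le k$. In a NO
instance, let $I$ have fewer than $L$ variables. The blocks contained in
$I$ are selectors, and their cells form a satisfiable set by the same two
lemmas. So $I$ is not a zero cube, and $\zeta(F)=L>g(k)$.

The all-ones assignment satisfies $F$. Every variable occurs in a clause,
because $L\ge3$ and every cell has a value. Setting the other variable of
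that clause to $0$, and all the rest to $1$, shows that the variable is
essential. Finally, $k$ and $L$ depend only on $p$ and $q$, so the
reduction takes FPT time.
\end{proof}

\clearpage
\appendix
\begin{center}{\Large\bfseries Appendix}\end{center}
\noindent The remaining proofs are arranged as follows.
\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
Appendix & Contents\\
\midrule
A & listing certificates in randomized $(2+\eps)^k\poly(\ell)$ time\\
B & the deterministic construction of the three maps\\
C & membership of the zero-cube problem in A[2]\\
\bottomrule
\end{tabular}
\end{center}

\section{Reaching the optimal base}\label{app:random}
The algorithm of Section~\ref{sec:list} pays $2^k$ for the candidates and
$2^k$ again for each check. We now find a set of $h$ variables whose values
can be predicted, which leaves about $2^{k-h}$ candidates. The same
variables separate all but $O(k)$ others from the rest of the formula, and
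this brings the cost of a check down to about $2^h$.

\begin{theorem}\label{thm:random}
For every fixed $\eps>0$, the members of $\Max(F)$ of size at most $k$, for
a signed $2$CNF $F$, can be listed in randomized $(2+\eps)^k\poly(\ell)$
time.
\end{theorem}

We use the following result. Subexponential algorithms of this kind first
appeared in October 2026, in preprints of OpenAI and of Anthropic;
see~\cite{gaspers} for the history.

\begin{theorem}[{\cite[Corollary~2]{gaspers}}]\label{thm:count}
For all fixed $b\ge2$ and $\delta>0$, the solutions of a CNF with $n$
variables and at most $b$ literals per clause can be counted in
$O(2^{\delta n})$ time.
\end{theorem}

\begin{lemma}\label{lem:fast}
Fix $\eta>0$. Given a $2$CNF $\Phi$ on $n$ variables and a set $S$, one can
test whether $D_S\Phi\equiv1$, with error probability at most $2^{-t}$, in
$2^{\eta n}\poly(|\Phi|,t)$ time.
\end{lemma}
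\begin{proof}
Split the outside assignment $y$ into $m\le\lceil n/b\rceil$ blocks
$y^1,\dots,y^m$ of at most $b$ bits. Choose an independent, uniformly random
Boolean function $r_i$ on each block, and put
\[
 \Theta=\bigoplus_y\bigl(1+(D_S\Phi)(y)\bigr)\prod_{i=1}^mr_i(y^i).
\]
This is a multilinear polynomial of degree at most $m$ in the table entries
of the $r_i$, with a different monomial for each $y$. It vanishes if
$D_S\Phi\equiv1$. Otherwise it is a nonzero polynomial over $\F_2$, and so
it equals $1$ with probability at least $2^{-m}$.

Modulo two, $\Theta$ is the number of solutions of $\bigwedge_ir_i$ in the
outside variables plus the number of solutions of
$\Phi\wedge\bigwedge_ir_i$ in all variables. Both formulas have CNFs of
width $b$. Apply Theorem~\ref{thm:count} with $1/b+\delta\le\eta$, and
repeat $t2^m$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
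By Lemma~\ref{lem:reduce} we may assume that $F$ is reduced. The case $k=0$
is trivial. Fix a large integer $d\ge4$. If a maximal matching of $G$ has
more than $k$ edges, there is nothing to list. Otherwise its endpoints form
a vertex cover $C$ with $|C|\le2k$.

A \emph{star} consists of a center $u\in C$, a literal $\beta_u$ of $u$, and
$d$ leaves outside $C$, each of which has a literal below $\beta_u$.
Greedily choose a maximal family of vertex-disjoint stars. Let $H$ be the
set of centers, and put $h=|H|$. A vertex cover meets every star, so we may
assume $h\le k$.

Let $W$ consist of $C$, the leaves, and all neighbors of $C\setminus H$. By
maximality, a variable of $C\setminus H$ has fewer than $2d$ neighbors that
are neither leaves nor in $C$. Hence $|W|\le2k(1+2d)$. The variables
outside $W$ are independent and have all their neighbors in $H$.

\paragraph{Checking a set.}
Let $|S|\le k$ and $W'=W\cup S$, so that $|W'|\le5dk$. Assigning the
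variables outside $W'$ leaves a 2CNF $\Phi$ on $W'$. It consists of the
relations within $W'$ and some unit clauses on $H$.

For each $u\in H$, only one of its two literals can ever appear as such a
unit clause. Otherwise there would be literals $\gamma<u$ and
$\gamma'<\neg u$ outside $W'$. Then $\gamma<\neg\gamma'$, contrary to
independence. So at most $2^h$ formulas $\Phi$ arise. We list them by
processing the variables outside $W'$ one at a time, as in
Lemma~\ref{lem:test}.

Now $D_SF\equiv1$ exactly when $D_S\Phi\equiv1$ for all these formulas. By
Lemma~\ref{lem:fast} with $\eta=1/(5d^2)$, this can be checked with error
probability $2^{-t}$ in $2^{h+k/d}\poly(\ell,t)$ time.

\paragraph{Sampling a set.}
Choose an assignment $x$ with independent coordinates. For $u\in H$, put
$\beta_u$ in $x$ with probability $1-1/d$. Choose all other variables
uniformly. Fix $S\in\Max(F)$ with $|S|\le k$. We bound the probability that
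$\sigma(x)=S$ from below.

At most $2k/d$ stars have at least half of their leaves in $S$. For any
other star, a uniform assignment $y$ to $V\setminus S$ has
$\beta_u\notin y^+$ with probability at most $2^{-d/2}\le1/d$. The expected
number of centers with $\beta_u\notin y^+$ is thus at most $3k/d$. By
Markov's inequality, this number is at most $6k/d$ for at least $2^{N-k-1}$
assignments $y$.

For each of these, Lemma~\ref{lem:decode} gives a different assignment
$x\supseteq y^+$ with $\sigma(x)=S$. Its probability is at least
$2^{-(N-h)}(1-1/d)^kd^{-6k/d}$. Consequently,
\[
 \Pr[\sigma(x)=S]\ge2^{h-k-1}\lambda^{-k},
 \qquad\text{where }\lambda=\frac{d^{6/d}}{1-1/d}.
\]

Draw $\lceil(k+3)2^{k-h+1}\lambda^k\rceil$ samples. There are at most $2^k$
sets to find, so the probability of missing one is at most
$2^ke^{-k-3}<1/6$. Check every sampled set $\sigma(x)$ of size at most $k$.
Some $t=O(k)$ makes the total probability of a wrong check at most $1/6$.
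The running time is
\[
 2^{k-h}\lambda^k\cdot2^{h+k/d}\poly(\ell)
 =\bigl(2^{1+1/d}\lambda\bigr)^k\poly(\ell).
\]
The base tends to $2$ as $d$ grows.
\end{proof}

\section{Constructing the three maps}\label{app:maps}
We use generic polynomials and a dimension count, a method familiar from
algebraic constructions in extremal graph theory such as~\cite{bbk}. The
degree of the polynomials may depend on $M$, but their number does not.

\begin{proof}[Proof of Lemma~\ref{lem:maps}]
By Hall's theorem, it suffices to ensure that
\begin{equation}\label{eq:hall}
 |h_1(P)|+|h_2(P)|+|h_3(P)|\ge|P|
 \qquad\text{whenever }|P|\le M.
\end{equation}
We take the $h_j$ to be bivariate polynomials of degree less than $M$. Each
has $m=\binom{M+1}2$ coefficients. Evaluations at $t\le M$ distinct points
are independent linear forms in these coefficients, since a product of
$t-1$ affine functions can vanish at all of the points but one.

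First work in an algebraically closed field of characteristic two in which
the $3m$ coefficients are chosen algebraically independent over $\F_2$.
Suppose that a set $P$ of $t$ points violates~\eqref{eq:hall}. Let $E$ be
the subfield generated by their $2t$ coordinates and by the at most $t-1$
values that the three polynomials take on them. The coefficients of each
$h_j$ satisfy $t$ independent linear equations over $E$. They therefore lie
in the field generated over $E$ by $m-t$ of them. So all $3m$ coefficients
lie in a field of transcendence degree at most
\[
 2t+(t-1)+3(m-t)=3m-1,
\]
which is a contradiction.

For fixed $M$, the existence of coefficients satisfying~\eqref{eq:hall} is
a first-order sentence about fields. The theory of algebraically closed
fields of characteristic two is complete and decidable~\cite{marker}. By
completeness, suitable coefficients exist in $\overline{\F}_2$, and hence
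they lie in some finite field $\F_{2^e}$.

Enumerate the triples of polynomials over $\F_{2^e}$ for $e=1,2,\dots$. For
each, use the decision procedure to test~\eqref{eq:hall} over
$\overline{\F}_2$, writing the coefficients in terms of a root of an
irreducible polynomial over $\F_2$. The search ends after a time that
depends only on $M$. The triple it finds satisfies~\eqref{eq:hall} over
every finite extension of $\F_{2^e}$. Let $\K$ be the smallest such
extension with at least $n$ elements. Then $|\K|\le2^en$, and the field and
the three tables can be computed in $f(M)n^{O(1)}$ time.
\end{proof}

\section{Membership in A[2]}\label{app:member}
The definition of a zero cube quantifies over a whole outside assignment.
We replace that assignment by a number of literals that depends only on
$k$.

\begin{theorem}\label{thm:member}
Deciding $\zeta(F)\le k$ for a signed $2$CNF $F$ is in $\mathrm A[2]$.
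\end{theorem}
\begin{proof}
We may assume that $F$ is satisfiable and $1\le k\le N$. Since supersets of
zero cubes are zero cubes, we look for one of size exactly $k$.

Fix $S$. Call an outside assignment $y$ \emph{extendable} if it has a
completion. For such $y$, let $A(y)$ be the set of literals on $S$ that are
compatible with every literal of $y$. For any set $A$ of literals on $S$,
let $c(A)$ count the pairwise compatible assignments to $S$ contained in
$A$. By Lemma~\ref{lem:helly}, an extendable $y$ has exactly $c(A(y))$
completions. Thus $S$ is a zero cube exactly when no set $A$ with odd
$c(A)$ has the form $A(y)$.

We claim that $A$ has this form exactly when both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every outside variable has a literal compatible with all members of
$A$.
\item There are pairwise compatible outside literals $w_\beta$, one for each
literal $\beta\notin A$ on $S$, such that $w_\beta$ is compatible with all
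members of $A$ but not with $\beta$.
\end{enumerate}
If $A=A(y)$, all the required literals can be taken from $y$.

For the converse, let $\Lambda$ be the set of outside literals compatible
with all members of $A$. Let $\Lambda_0$ consist of those $\gamma\in\Lambda$
with $\neg\gamma\notin\Lambda$. For such $\gamma$, some $\alpha\in A$ is
incompatible with $\neg\gamma$, so every solution containing $\alpha$
contains $\gamma$. Every member of $\Lambda$ is compatible with $\alpha$,
and therefore with $\gamma$. It follows that $\Lambda_0$ and the literals
$w_\beta$ together are pairwise compatible. By Lemma~\ref{lem:helly} they
lie in a solution. Let $y$ be its outside part. If a literal of $y$ were not
in $\Lambda$, then by (i) its negation would be in $\Lambda_0\subseteq y$.
So $y\subseteq\Lambda$, which means $A\subseteq A(y)$. The literals
$w_\beta$ give the reverse inclusion, and the claim follows.

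Now form the structure whose elements are the literals, with binary
relations for negation and compatibility. It is computable in polynomial
time. Quantify existentially over $2k$ distinct elements, paired by
negation, to name the literals on $S$. For each of the $2^{2k}$ subsets $A$
of these elements, require that $c(A)$ is even, or (i) fails, or (ii)
fails. The first alternative is quantifier-free, because $c(A)$ depends only
on which of the named literals are compatible. The second is an existential
formula, and the third is a universal formula. After renaming bound
variables, we can move all existential quantifiers to the front, followed
by all universal ones. The result is an $\exists^*\forall^*$ sentence,
computable from $k$, that holds exactly when $F$ has a zero cube of size
$k$.
\end{proof}

\section*{AI methodology}
The arguments and the text were produced by an AI assistant. No proof
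relies on a computer calculation.

\end{document}
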